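\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof that the Bishop--Phelps Theorem\\[2pt]
Fails in $c_0(\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Luo's theorem that some bounded closed convex
subset of $c_0(\C)$ has no modulus support functional. Our set is defined
by the two-term inequalities
$|\re(i^nx_{\lfloor n/2\rfloor}+x_n/9)|\leq1$, $n\geq2$. The proof rests
on a finite recursion and the triangle inequality.
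\end{abstract}

\medskip
\noindent\textbf{Keywords.} Bishop--Phelps theorem, complex sequence space,
convex body, modulus support functional.

\section{Introduction}
\indent

Let $K$ be a nonempty bounded closed convex subset of a Banach space $X$,
and write
\begin{equation}
\label{eq:M}
 M(K):=\Bigl\{f\in X^*: |f(x)|=\sup_K|f|\text{ for some }x\in K\Bigr\}.
\end{equation}
The nonzero members of $M(K)$ are called modulus support functionals for
$K$. Over the reals, $M(K)$ is always dense in $X^*$, by the theorem of
Bishop and Phelps \cite{BP}. Over the complex field, density persists under
the Radon--Nikod\'{y}m property, by work of Bourgain \cite{Bourgain}, but
Lomonosov \cite{Lomonosov} found a set with $M(K)=\{0\}$ in a quotient of
the predual of $H^\infty$. The existence and the density of modulus support
functionals in $c_0(\C)$ were posed as problems by Deville, Godefroy and
Zizler \cite[p.~35]{DGZ}, and appear again in \cite[Problem 208]{GMZ}.

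An analogue of Lomonosov's set in $c_0(\C)$ was proposed by Kadets,
L\'{o}pez, Mart\'{\i}n and Werner \cite{KLMW}, but Golinskii and Kadets
\cite{GK} found modulus support functionals for it. Both problems were
recently settled in the negative by Luo \cite{Luo}. Luo's set is
$T(B_E)+iB_E$, where $B_E$ is the unit ball of $c_0(\R)$ and $T$ is the
identity plus an infinite Vandermonde matrix. The operator $T$ is inverted
by a Neumann series. An attaining functional, viewed as a sequence
$a\in\ell_1(\C)$, is shown to have both $a$ and $T^*a$ finitely supported,
and an asymptotic analysis of power sums then gives $a=0$.

The purpose of this note is to prove Luo's theorem more simply, with the
same constants. From now on, $X=c_0(\C)$ is the space of complex null
sequences $x=(x_n)_{n\geq1}$ with the supremum norm, $B_X$ is its closed
unit ball, and $X^*$ is the space of continuous complex-linear functionals
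on $X$.

\begin{theorem}[{Luo \cite[Theorem 1.1]{Luo}}]
\label{thm:main}
Some bounded closed convex subset $\mathcal C$ of $X$ satisfies
\begin{equation}
\label{eq:main}
 \mathcal C=-\mathcal C,
 \qquad
 \frac12B_X\subset\mathcal C\subset\frac{\sqrt{13}}2B_X,
 \qquad
 M(\mathcal C)=\{0\}.
\end{equation}
\end{theorem}

Section 2 contains the proof, which relies on no cited result. For every
point $x$ of our set $\mathcal C$, we find a vector $y$ such that
\[
 (1+it)(x+ty)\in\mathcal C
 \qquad\text{for all real $t$ near $0$}.
\]
For one of the two signs of $t$, adding $ty$ does not decrease $|f|$.
Multiplying by $1+it$ then enlarges $|f|$ by the factor $\sqrt{1+t^2}$.
The vector $y$ does not depend on $f$, so nothing has to be proved about the
form of an attaining functional. The argument needs no operator, infinite
series or description of $X^*$.

Two ideas are taken from \cite{Luo}: perturbing the real cube $B_E+iB_E$,
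and using $x_n\to0$ to make room for two-sided variations. Perturbed cubes
served a related purpose much earlier, when Edelstein and Thompson \cite{ET}
constructed a convex body in $c_0(\R)$ to which no outside point has a
nearest point. What we add is the triangular system of two-term constraints
and the curve displayed above.

\section{Proof of Theorem 1.1}

Define $g_n\in X^*$ by
\begin{equation}
\label{eq:g}
 g_n(x):=i^nx_{\lfloor n/2\rfloor}+\frac{x_n}9,
 \qquad n\geq2.
\end{equation}
For every $x\in X$ we have
\begin{equation}
\label{eq:g-properties}
 |g_n(x)|\leq2\norm{x}_\infty,
 \qquad
 \lim_{n\to\infty}g_n(x)=0.
\end{equation}
We begin by noting that finitely many of these functionals can be given
arbitrary values.

\begin{lemma}
\label{lem:interpolation}
For any $N\geq2$ and $b_2,\dots,b_N\in\C$, some $y\in X$ satisfies
$g_n(y)=b_n$ for $2\leq n\leq N$.
\end{lemma}

\begin{proof}
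Put $y_1=0$, then $y_n=9(b_n-i^ny_{\lfloor n/2\rfloor})$ successively for
$n=2,\dots,N$, and $y_n=0$ for $n>N$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
The set
\begin{equation}
\label{eq:C}
 \mathcal C:=\{x\in X:|\re g_n(x)|\leq1\text{ for all }n\geq2\}
\end{equation}
is an intersection of closed convex symmetric sets, and it contains
$\frac12B_X$ by \eqref{eq:g-properties}. If $x\in\mathcal C$ and $k\geq1$,
the constraints with $n=2k$ and $n=2k+1$ show that $|\re x_k|$ and
$|\im x_k|$ are at most $1+\norm{x}_\infty/9$. As $\sqrt2<3/2$, we get
\[
 \norm{x}_\infty\leq\frac32\Bigl(1+\frac{\norm{x}_\infty}9\Bigr),
 \qquad\text{and hence}\qquad
 \norm{x}_\infty\leq\frac95<\frac{\sqrt{13}}2.
\]

Now fix $x\in\mathcal C$, and write $g_n(x)=a_n+ib_n$ with $a_n,b_n$ real.
Choose $N\geq2$ such that $|g_n(x)|\leq1/2$ for $n>N$. By
Lemma~\ref{lem:interpolation}, there is $y\in X$ with $g_n(y)=b_n$ for
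$2\leq n\leq N$. Set
\[
 x(t):=(1+it)(x+ty),\qquad t\in\R.
\]
For $2\leq n\leq N$ and every real $t$,
\begin{equation}
\label{eq:head}
 \re g_n(x(t))=\re\bigl[(1+it)(a_n+tb_n+ib_n)\bigr]=a_n\in[-1,1].
\end{equation}
Take $t>0$ so small that $\norm{x(\pm t)-x}_\infty\leq1/4$. For $n>N$,
\eqref{eq:g-properties} gives
$|g_n(x(\pm t))|\leq\frac12+2\cdot\frac14=1$. Together with
\eqref{eq:head}, this shows that $x(\pm t)\in\mathcal C$.

If $f\in X^*$ is nonzero, then $0<\sup_{\mathcal C}|f|<\infty$ by the
inclusions already proved, and therefore
\begin{equation}
\label{eq:strict}
 |f(x)|
 \leq\frac{|f(x+ty)|+|f(x-ty)|}2
 =\frac{|f(x(t))|+|f(x(-t))|}{2\sqrt{1+t^2}}
 <\sup_{\mathcal C}|f|.
\end{equation}
As $x\in\mathcal C$ was arbitrary, $M(\mathcal C)=\{0\}$.
\end{proof}

\begin{remark}
The same proof gives examples arbitrarily close to the unit ball, in every
infinite-dimensional closed complex subspace $Y$ of $X$. Fix an integer
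$m\geq2$ and $0<\delta<\cos\frac{\pi}{2m}$, and replace \eqref{eq:g} by
\[
 g_n(x)=e^{\pi in/m}x_{\lfloor n/m\rfloor}+h_n(x),
 \qquad x\in Y,\quad n\geq m.
\]
Here $h_n\in Y^*$, with $\norm{h_n}\leq\delta/n$, is chosen so that $g_n$
lies outside the complex span of its predecessors. This is possible because
a finite-dimensional subspace of $Y^*$ has empty interior. Then
\eqref{eq:g-properties} still holds, and linear independence gives the
interpolation property of Lemma~\ref{lem:interpolation}. For each $k\geq1$,
the numbers $\pm e^{\pi in/m}$ with $\lfloor n/m\rfloor=k$ are all the
$2m$-th roots of unity. Hence every point of
$\mathcal C=\{x\in Y:|\re g_n(x)|\leq1\text{ for all }n\geq m\}$ satisfies
$|x_k|\cos\frac{\pi}{2m}\leq1+\delta\norm{x}_\infty$. Since also
$\norm{g_n}\leq1+\delta$, we obtain
\[
 (1+\delta)^{-1}B_Y\subset\mathcal C\subset
 \Bigl(\cos\frac{\pi}{2m}-\delta\Bigr)^{-1}B_Y.
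\]
Both radii tend to $1$ as $m\to\infty$ and $\delta\to0$. The last two
paragraphs of the proof, with indices starting at $m$, show that no nonzero
$f\in Y^*$ attains its maximum modulus on $\mathcal C$.
\end{remark}

\textbf{Statement of AI Use.} This note, including its proofs, was written
by an AI system.

\end{document}
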